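\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\EE{\mathbb E}\def\HH{\mathbf H}\def\bE{\mathbf E}
\def\E{\mathscr E}\def\D{\mathscr D}\def\F{\mathscr F}\def\A{\mathscr A}
\def\dd{\mathrm d}\def\ee{\varepsilon}\def\<{\langle}\def\>{\rangle}
\def\pp{\partial}\def\Var{\mathrm{Var}}

\title{\bf Brownian Dynamics of an Inextensible Filament via Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the Langevin dynamics of the worm-like chain. This is a fourth order equation driven by space-time white noise, under the constraint that the curve is parametrized by arc length. The solution is a diffusion which is reversible for the Kratky--Porod measure, and all limit points of the dynamics of chains of rigid rods solve the same equation. We also obtain a log-Sobolev inequality whose constant has the correct order in the length in dimensions three and higher.

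Moreover, we prove the fluctuation laws predicted by Everaers, J\"ulicher, Ajdari and Maggs in 1999. The mean square displacement of a point is of order $t^{3/4}$ across the filament and of order $t^{7/8}$ along it. These bounds hold in the continuum, and for chains of rods uniformly in the number of rods.
\end{abstract}

\noindent Keywords: Worm-like chain; Inextensibility; Dirichlet form; Log-Sobolev inequality; Subdiffusion

\section{Introduction}

The worm-like chain of Kratky and Porod \cite{KP49} is the standard model for stiff polymers such as DNA and actin. A configuration is a curve $X:[0,L]\to\R^d$ parametrized by arc length, with bending energy $\frac12\int_0^L|\pp_s^2X|^2\dd s$. Under the corresponding Gibbs measure $\mu$, the tangent $\tau=\pp_sX$ is a Brownian motion on the unit sphere. In a viscous fluid the chain is expected to follow the Langevin equation
\begin{equation}\label{spde}
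\pp_tX=-\tfrac12\pp_s^4X+\pp_s(\Lambda\,\pp_sX)+\xi,\qquad |\pp_sX|=1,
\end{equation}
see \cite{GL95,HFK07}. Here $\xi$ is an $\R^d$-valued space-time white noise, the tension $\Lambda$ is a Lagrange multiplier, and the physical constants have been scaled out.

Without noise, such equations have a well-posedness theory \cite{Koi96,MO23}. It rests on an elliptic equation for $\Lambda$, with operator $\pp_s^2-|\pp_s^2X|^2$. Under $\mu$ the potential in this operator is the square of a white noise, and to our knowledge no solution of \eqref{spde} has been constructed. For the version with inertia, Lindner et al.\ \cite{LMSVW17} point out the lack of a solution theory and treat a spatial discretization. Numerical work such as \cite{MSD23} also defines the dynamics only after discretization.

The physics literature nevertheless makes precise predictions. Linearizing around a straight rod and dropping the tension gives a transverse mean square displacement of order $t^{3/4}$ \cite{FM93,Gra97}. The motion along the filament is invisible in this approximation. On the basis of a scaling argument and simulations, Everaers, J\"ulicher, Ajdari and Maggs \cite{EJAM99} predicted that its mean square is of order $t^{7/8}$, and that it is correlated over a length $t^{1/8}$. Hallatschek, Frey and Kroy \cite{HFK07} later derived these laws by a formal multiple-scale expansion. We know of no proof for any model with the exact constraint.

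Our approach comes from R\"ockner, Wu, Zhu and Zhu \cite{RWZZ}. They start from Wiener measure on the path space of a manifold and equip it with the $L^2$-metric instead of the Cameron--Martin metric. Driver's integration by parts formula \cite{Dri92} then gives a Dirichlet form, and hence a manifold-valued stochastic heat equation, with no need to make sense of the drift first. See \cite{CWZZ} for infinite strings, \cite{BGHZ} for the local theory by regularity structures, and \cite{GOS26} for a Dirichlet form approach to thin-film equations. We keep Wiener measure on the sphere and weaken the metric once more, to the $L^2$-metric on the primitive $X$ of $\tau$. In this metric the constraint is nonlocal, and it couples different scales.

In the first part of the paper we construct the Dirichlet form and its diffusion (Theorems \ref{Tform} and \ref{Tproc}). One expects the tension to project the noise onto the tangent space of the constraint. We show that this projection is the identity for $\mu$-almost every curve. Thus the process feels the full white noise, and yet it satisfies $|\pp_sX|=1$ at all times.

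In the second part we prove a log-Sobolev inequality (Theorem \ref{Tlsi}) and our main result, the $t^{3/4}$ and $t^{7/8}$ laws with the correlation length $t^{1/8}$ (Theorem \ref{Tmain}). We prove the latter simultaneously for the continuum process and for chains of $N$ rigid rods, so it does not depend on how the continuum limit is defined. The upper bounds use test functions and the lower bounds use test vector fields, in the spirit of the resolvent method of \cite{LQSY}. The main vector field moves the filament along itself by storing length in short undulations, which is the mechanism proposed in \cite{EJAM99}.

In the last part we eliminate $\Lambda$ from \eqref{spde} by d'Alembert's principle. We show that our diffusion and all limit points of the rod dynamics solve the resulting equation (Theorems \ref{Teq} and \ref{Tlim}). We do not prove uniqueness for this equation, so the convergence of the rod dynamics is obtained only along subsequences.

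Section 2 contains the constructions, Section 3 the log-Sobolev inequality and the fluctuation laws, and Section 4 the equation and the continuum limit.

\section{Construction of Dirichlet form}

\subsection{Dirichlet form on the space of filaments}

Fix $d\ge2$, $L>0$ and $o\in S^{d-1}$. The filament is clamped at $s=0$ in the direction $o$, and it is free at $s=L$. Let $\HH=L^2([0,L];\R^d)$, with inner product $\<\cdot,\cdot\>$ and norm $\|\cdot\|$. A dot denotes the inner product of $\R^d$, and $\|\cdot\|_p$ is the $L^p$-norm of a scalar or vector-valued random variable. The state space is the compact set
$$\bE=\{X\in\HH:\ X(0)=0,\ X\text{ is $1$-Lipschitz}\}.$$
Let $\tau$ be Brownian motion on $S^{d-1}$ started at $o$, with generator $\frac12\Delta$ and filtration $(\F_s)$. Let $\mu$ be the law of $X=\int_0^\cdot\tau(r)\dd r$. Rapidly oscillating unit vectors approximate weakly any function with values in the unit ball, so $\mu$ has full support in $\bE$.

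The constraint is preserved when each tangent vector is rotated. Accordingly, let $\A$ be the set of $a\in C^2([0,L];\mathfrak{so}(d))$ with $a(0)=0$, and put
\begin{equation}\label{Ya}
Y_a(X)(s)=\int_0^sa(r)\tau(r)\dd r,\qquad
\beta_a=\int_0^La'(s)\tau(s)\cdot\dd\tau(s),
\end{equation}
where the second integral is an It\^o integral. Since $Y_a(X)=aX-\int_0^\cdot a'X$, the map $Y_a$ is linear and bounded on $\HH$. Let $T_X$ be the closure of $\{Y_a(X):a\in\A\}$ in $\HH$, and let $\Pi=\Pi_X$ be the orthogonal projection onto $T_X$. The form which describes constrained Brownian motion is
\begin{equation}\label{form}
\E(F,G)=\frac12\int_{\bE}\<\Pi\nabla F,\Pi\nabla G\>\,\dd\mu,\qquad F,G\in C^1(\HH),
\end{equation}
where $\nabla$ is the gradient in $\HH$.

\begin{thm}\label{Tform}
For $\mu$-a.e.\ $X$ we have $T_X=\HH$. The form \eqref{form} is closable in $L^2(\bE;\mu)$. Its closure $(\E,\D(\E))$ is a regular, strongly local and conservative Dirichlet form.
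\end{thm}

By \cite[Chapter 7]{FOT} there is an associated diffusion $(X_t)_{t\ge0}$ on $\bE$. We always start it from $\mu$, and we write $(P_t)$ for its semigroup.

\begin{thm}\label{Tproc}
There is a cylindrical Wiener process $W$ on $\HH$ such that, for every $F\in\D(\E)$, the martingale part of $F(X_t)$ is $\int_0^t\<\nabla F(X_r),\dd W_r\>$. Almost surely, $\tau_t(s)=\pp_sX_t(s)$ exists for all $(t,s)$ and satisfies $|\tau_t(s)|=1$. It is locally H\"older continuous of every order less than $1/8$ in $t$ and less than $1/2$ in $s$.
\end{thm}

Theorem \ref{Tproc} is proved in Subsection 2.2. We first record the integration by parts formula. It is a version for the sphere of the formula in \cite{Dri92}, and goes back to the quasi-invariance results of \cite{AH78}. Call a bounded functional $F$ of $\tau$ \emph{smooth along $a$} if $\theta\mapsto F(e^{\theta a}\tau)$ is $C^1$, with derivative bounded uniformly in $\tau$. Write $\pp_aF$ for the derivative at $\theta=0$. For $F\in C^1(\HH)$ we have $\pp_aF=\<\nabla F,Y_a\>$.

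\begin{lem}\label{Libp}
If $F$ is smooth along $a\in\A$, then $\EE[\pp_aF]=\EE[F\beta_a]$. Moreover, $\|\beta_a\|_p\le C_p\|a'\|_{L^2(0,L)}$ for $p\ge2$.
\end{lem}

\begin{proof}
Let $g=e^{\theta a}$. The process $g\tau$ is Brownian motion on the sphere with the additional drift $x\mapsto g'g^{-1}x$, and $g'g^{-1}=\theta a'+O(\theta^2)$. By Girsanov's theorem its law has density $1+\theta\beta_a+O(\theta^2)$ in $L^2$. This gives the formula. The drift of $\tau$ in $\R^d$ is $-\frac{d-1}2\tau$, and $a'\tau\cdot\tau=0$. Hence $\beta_a$ is a martingale integral, and the bound follows from Burkholder's inequality.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Tform}.}
{\bf (a) The tangent space.} Almost surely, $\tau$ has positive quadratic variation on every interval. Fix such a path, let $f\perp T_X$, and put $g(s)=\int_s^Lf$. Then $\int_0^Lg\cdot a\tau\,\dd s=0$ for all $a\in\A$, so $g(s)$ is parallel to $\tau(s)$ for every $s$. If $g$ were nonzero somewhere, then $\tau=\pm g/|g|$ would be absolutely continuous on an interval. This is impossible, so $f=0$. Using a countable dense subset of $\A$, we conclude that
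\begin{equation}\label{total}
\{GY_a:\ G\in C^1(\HH),\ a\in\A\}\ \text{ spans a dense subspace of }L^2(\mu;\HH).
\end{equation}

{\bf (b) Closability.} Suppose that $F_n\to0$ in $L^2(\mu)$ and $\nabla F_n\to V$ in $L^2(\mu;\HH)$. For $G\in C^1(\HH)$, Lemma \ref{Libp} gives
$$\EE\<V,GY_a\>=\lim_n\EE[G\,\pp_aF_n]=\lim_n\EE\big[F_n(G\beta_a-\pp_aG)\big]=0.$$
By \eqref{total}, $V=0$. So $\nabla$, and with it $\E$, is well defined and closable.

{\bf (c) Regularity.} The chain rule gives the Markov property and strong locality. The restrictions of $C^1(\HH)$ are dense in $C(\bE)$ by the Stone--Weierstrass theorem. Finally, $\E(1,1)=0$. \hfill$\square$

\subsection{Dirichlet form on chains of rods}

Let $N\in\mathbb N$ with $\delta=L/N\le1$. A chain of rods is a curve $X\in\bE$ whose tangent equals a unit vector $\tau(i\delta)$ on each interval $((i-1)\delta,i\delta]$. We set $\tau(0)=o$. These curves form a compact submanifold of $\HH$. Let $\mu_N$ be the probability measure proportional to
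$$\exp\Big(-\frac1{2\delta}\sum_{i=1}^N|\tau(i\delta)-\tau((i-1)\delta)|^2\Big)\prod_{i=1}^N\dd\tau(i\delta).$$
The rod dynamics is the stationary diffusion associated with \eqref{form}, where $\mu$ is replaced by $\mu_N$ and $\Pi$ is the projection onto the tangent space of this submanifold.

When $N<\infty$, a function such as $a$ which multiplies $\tau$ is always replaced by its step version $a(\delta\lceil\cdot/\delta\rceil)$. With this convention the $Y_a(X)$ are exactly the tangent vectors. Differentiating the density shows that Lemma \ref{Libp} holds with
\begin{equation}\label{betaN}
\beta_a=\sum_{i=1}^N\frac{a(i\delta)-a((i-1)\delta)}{\delta}\,\tau((i-1)\delta)\cdot\big(\tau(i\delta)-\tau((i-1)\delta)\big).
\end{equation}
Indeed, the steps of $\tau$ have $L^p$-norm at most $C_p\delta^{1/2}$, and
$$\EE[\tau(i\delta)\,|\,\F_{(i-1)\delta}]=\alpha_\delta\,\tau((i-1)\delta)\quad\text{with }e^{-C\delta}\le\alpha_\delta\le1.$$
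So \eqref{betaN} is a martingale sum, and Burkholder's inequality applies.

From now on $N=\infty$, $\delta=0$ stands for the model of Subsection 2.1. Constants $c,C,C_p$ may depend on $d$ and $L$, but never on $N$. In all cases $\tau$ is a Markov process in $s$ with $O(d)$-invariant transitions, and
\begin{equation}\label{static}
\|\tau(s)-\tau(r)\|_p\le C_p(|s-r|+\delta)^{1/2},\qquad \EE[o\cdot\tau(s)]\ge c>0.
\end{equation}

Let $M^F$ be the martingale part of $F(X_t)$. Its bracket is $\int_0^t\|\Pi\nabla F(X_r)\|^2\dd r$. Let $R_t$ denote time reversal on $[0,t]$. The Lyons--Zheng decomposition \cite{LZ88}, \cite[Section 5.7]{FOT} reads
\begin{equation}\label{LZ}
F(X_t)-F(X_0)=\tfrac12\big(M_t^F-M_t^F\circ R_t\big).
\end{equation}
Writing $\Delta F=F(X_t)-F(X_0)$, we obtain
\begin{equation}\label{dyn}
\|\Delta F\|_2\le t^{1/2}\|\nabla F\|_2,\qquad
\|\Delta F\|_p\le C_pt^{1/2}\|\nabla F\|\quad\text{if $F$ is affine}.
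\end{equation}

We shall use one-sided local averages. Fix $\rho\in C_c^\infty(0,1)$ with $\int\rho=1$ and $\int r\rho(r)\dd r=0$. Put $\kappa(r)=\int_r^1\rho$, so that $\int_0^1\kappa=0$. Define
$$f^\ee(s)=\int_0^1\rho(r)f(s-\ee r)\dd r.$$
For $s<0$ we set $X(s)=so$ and $\tau(s)=o$, while displacements are extended by zero. For $Y\in\HH$,
\begin{equation}\label{moll}
\|Y^\ee\|\le C\|Y\|,\qquad |Y^\ee(s)|\le C\ee^{-1/2}\|Y\|,\qquad |\pp_sY^\ee(s)|\le C\ee^{-3/2}\|Y\|.
\end{equation}
In particular, $X^\ee(s)$ and $\tau^\ee(s)=\pp_sX^\ee(s)$ are continuous affine functions of $X\in\HH$.

\begin{lem}\label{Lmoll}
Let $\ee\ge\delta$, $\ee>0$ and $w=X-X^\ee$. Then
\begin{gather*}
\|\tau(s)-\tau^\ee(s)\|_p\le C_p\ee^{1/2},\qquad
\|\pp_s\tau^\ee(s)\|_p\le C_p\ee^{-1/2},\qquad
\big\|1-|\tau^\ee(s)|^2\big\|_p\le C_p\ee,\\
\|w(s)\|_p\le C_p\ee^{3/2},\qquad \|\tau(s)\cdot w(s)\|_p\le C_p\ee^2.
\end{gather*}
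\end{lem}

\begin{proof}
We have
\begin{equation}\label{w}
w(s)=\int_0^\ee\kappa(r/\ee)\tau(s-r)\dd r=\int_0^\ee\kappa(r/\ee)\big(\tau(s-r)-\tau(s)\big)\dd r.
\end{equation}
All five bounds now follow from \eqref{static}, from $\int\rho=1$ and $\int\rho'=0$, and from the identity $1-x\cdot y=\frac12|x-y|^2$ for unit vectors.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Tproc}.}
Let $W(h)$ be the martingale part of $\<h,X_t\>$. Since $\Pi$ is the identity, the bracket of $W(h)$ and $W(h')$ is $t\<h,h'\>$. By L\'evy's theorem, $W$ is a cylindrical Wiener process. The difference $M^F-\int\<\nabla F,\dd W\>$ has zero bracket, so it vanishes.

By Lemma \ref{Lmoll}, \eqref{dyn} and \eqref{moll} with $\ee=t^{1/4}$,
$$\|\tau_t(s)-\tau_0(s)\|_p\le C_p\big(\ee^{1/2}+t^{1/2}\ee^{-3/2}\big)\le C_pt^{1/8}.$$
Together with \eqref{static} and Kolmogorov's criterion, this gives a version of $\tau_t(s)$ with the stated continuity. The identities $|\tau_t(s)|=1$ and $X_t=\int_0^\cdot\tau_t$ hold almost surely for rational $t$, and then for all $t$ by continuity. \hfill$\square$

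\section{Properties of the Dirichlet form}

\subsection{Log-Sobolev inequality}

In this subsection $N=\infty$, and we keep track of the dependence on $L$.

\begin{thm}\label{Tlsi}
Let $\Theta=\big(\frac{2L}\pi\big)^2\min\big\{\frac{2L}\pi,\frac2{d-2}\big\}^2$, with $2/0=\infty$. Then
$$\mu(F^2\log F^2)\le4\Theta\,\E(F,F),\qquad F\in\D(\E),\quad\mu(F^2)=1.$$
The spectral gap of $\E$ lies between $(2\Theta)^{-1}$ and $C_d/\min\{L^4,L^2\}$.
\end{thm}

\begin{Remark}
For $d\ge3$ the relaxation time is therefore of order $\min\{L^4,L^2\}$. This is the bending time for short filaments and the Rouse time for long ones. The crossover in our bound comes from the positive Ricci curvature of the sphere.
\end{Remark}

\noindent{\bf Proof of Theorem \ref{Tlsi}.}
We follow the martingale method of \cite{CHL,GW06,RWZZ}. Since $\bE$ is compact, it suffices to treat $F=f(\<h_1,X\>,\dots,\<h_n,X\>)$ with $f\in C_b^1$. Put $g(s)=\int_s^L\nabla F$. Let $U_s$ be the horizontal lift of $\tau$ and $B$ its anti-development. As a functional of $\tau$, $F$ has the $L^2$-gradient $U_s^*g(s)$ in the sense of \cite{RWZZ}. The sphere has Ricci curvature $d-2$, so the representation formula of \cite{GW06}, \cite[Section 3.1]{RWZZ} becomes
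$$F=\EE F+\int_0^LH_r^F\cdot\dd B_r,\qquad
H_r^F=\EE\Big[\int_r^Le^{-(d-2)(s-r)/2}U_s^*g(s)\dd s\,\Big|\,\F_r\Big].$$
Apply this to $F^2$. It\^o's formula and the conditional Cauchy--Schwarz inequality give
$$\mu(F^2\log F^2)=\frac12\EE\int_0^L\frac{|H_r^{F^2}|^2}{\EE[F^2|\F_r]}\dd r
\le2\EE\int_0^L\Big(\int_r^Le^{-(d-2)(s-r)/2}|g(s)|\dd s\Big)^2\dd r.$$
Integration from $r$ to $L$ has norm $2L/\pi$ on $L^2(0,L)$. With the exponential factor, the norm is also at most $2/(d-2)$. Since $\|g\|\le\frac{2L}\pi\|\nabla F\|$, the right-hand side is at most $4\Theta\,\E(F,F)$. Linearization gives the lower bound on the gap.

For the upper bound, let $F_1,\dots,F_d$ be the components of $\int_0^LX$. Then $\sum_i\E(F_i,F_i)=dL/2$. With $\gamma=(d-1)/2$,
$$\sum_i\Var F_i=\int_0^L\!\!\int_0^L(L-s)(L-r)\big(e^{-\gamma|s-r|}-e^{-\gamma(s+r)}\big)\dd s\,\dd r\ge c_d\min\{L^5,L^3\}.$$
The ratio of these two sums bounds the gap from above. \hfill$\square$

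\subsection{Transverse and longitudinal fluctuations}

Let $u=X_t-X_0$. We split the displacement of the point $s$ along and across the initial tangent:
$$u_\parallel=\tau_0(s)\cdot u(s),\qquad u_\perp=u(s)-u_\parallel\,\tau_0(s).$$

\begin{thm}\label{Tmain}
Let $0<s_0\le L$. There are positive constants $c,C,K,t_0$, depending only on $d,L,s_0$, with the following property. Let $N\le\infty$ and $s\in[s_0,L]$, where $s$ is a multiple of $\delta$ if $N<\infty$. Then for all $t>0$ with $K\delta^4\le t\le t_0$,
\begin{equation}\label{laws}
c\,t^{3/4}\le\EE|u_\perp|^2\le Ct^{3/4},\qquad
c\,t^{7/8}\le\EE\,u_\parallel^2\le Ct^{7/8}.
\end{equation}
Moreover, for $2t^{1/4}\le\ell\le s_0/2$,
\begin{equation}\label{corr}
\EE\big|u_\parallel-\tau_0(s)\cdot u^\ell(s)\big|^2\le C\,\frac{\ell}{t^{1/8}}\,t^{7/8},\qquad
\EE|u^\ell(s)|^2\le C\,\frac{t^{1/8}}\ell\,t^{7/8}.
\end{equation}
\end{thm}

\begin{Remark}
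(i) By \eqref{corr}, the longitudinal displacement is unchanged to leading order by averaging over a length $\ell\ll t^{1/8}$, and it is averaged out when $\ell\gg t^{1/8}$. In this sense its correlation length is $t^{1/8}$.

(ii) The proof uses the dynamics only through \eqref{dyn} and Lemma \ref{Ldual} below. Up to constants, both remain true if the metric on the space of chains is replaced by a uniformly equivalent one. So the theorem also covers chains with friction concentrated at the joints, and chains with different friction coefficients along and across the rods.
\end{Remark}

The lower bounds rest on the following lemma.

\begin{lem}\label{Ldual}
Let $Y$ be a square integrable vector field with $\Pi Y=Y$. Suppose that $\beta\in L^2$ satisfies $\EE\<\nabla G,Y\>=\EE[G\beta]$ for all $G\in C^1(\HH)$. Then for every $F\in L^2$,
$$|\EE[F\beta]|\le\big(\|\beta\|_2+t^{-1/2}\|Y\|_2\big)\,\|\Delta F\|_2.$$
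\end{lem}

\begin{proof}
Let $\nu$ be the spectral measure of $F$. Then $\|\Delta F\|_2^2=2\int(1-e^{-tx})\nu(\dd x)$. Since $(1-e^{-y})^2$ and $ye^{-2y}$ are both at most $1-e^{-y}$, we get
$$\|F-P_tF\|_2\le\|\Delta F\|_2,\qquad 2\E(P_tF,P_tF)\le t^{-1}\|\Delta F\|_2^2.$$
By density, $|\EE[G\beta]|\le\|Y\|_2(2\E(G,G))^{1/2}$ for all $G\in\D(\E)$. Now write $F=(F-P_tF)+P_tF$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Tmain}.}
Choose $\ee\in[t^{1/4},2t^{1/4}]$, a multiple of $\delta$ if $N<\infty$. Taking $K$ large makes $\ee/\delta$ as large as we wish. Throughout, $t_0$ is taken small enough. By Lemma \ref{Lmoll}, \eqref{dyn} and \eqref{moll},
\begin{equation}\label{up}
\|u(s)\|_4\le C\big(\ee^{3/2}+(t/\ee)^{1/2}\big)\le Ct^{3/8},\qquad
\|u^\ell(s)\|_4\le C(t/\ell)^{1/2}.
\end{equation}
This proves the upper bound for $u_\perp$ and the second bound in \eqref{corr}.

\medskip
{\bf (a) An observable for the longitudinal motion.} For $\ee\le m\le\ell\le s_0/2$, put
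$$v=\tau^m(s),\qquad F=v\cdot\big(X(s)-X^\ell(s)\big).$$
Then
$$\Delta F=v(X_0)\cdot\big(u(s)-u^\ell(s)\big)+\Delta v\cdot\big(X_t(s)-X_t^\ell(s)\big).$$
We have $\|v-\tau(s)\|_4\le Cm^{1/2}$ and $\|\Delta v\|_4\le Ct^{1/2}m^{-3/2}$. By \eqref{up}, $\|u(s)-u^\ell(s)\|_4\le Ct^{3/8}$, and by Lemma \ref{Lmoll}, $\|X(s)-X^\ell(s)\|_4\le C\ell^{3/2}$. Therefore
\begin{equation}\label{red}
\big\|u_\parallel-\tau_0(s)\cdot u^\ell(s)-\Delta F\big\|_2\le C\big(m^{1/2}t^{3/8}+t^{1/2}(\ell/m)^{3/2}\big).
\end{equation}

\medskip
{\bf (b) Upper bound for $u_\parallel$.} Take $m=\ell$. By \eqref{w}, the constraint and $\int_0^1\kappa=0$,
$$F=-\frac12\int_0^\ell\kappa(r/\ell)\,|\tau(s-r)-v|^2\dd r.$$
We approximate $F$ by the quadratic function
$$G=-\frac12\int_0^\ell\kappa(r/\ell)\,|\tau^\ee(s-r)-v|^2\dd r,$$
which belongs to $C^1(\HH)$. With $w=X-X^\ee$,
$$F-G=v\cdot\big(w(s)-w^\ell(s)\big)+\frac12Q,\qquad
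Q=\int_0^\ell\kappa(r/\ell)\big(|\tau^\ee(s-r)|^2-1\big)\dd r.$$
For $r\in[s-\ell,s]$, Lemma \ref{Lmoll} gives
$$\|v\cdot w(r)\|_2\le\|\tau(r)\cdot w(r)\|_2+\|v-\tau(r)\|_4\|w(r)\|_4\le C\ell^{1/2}\ee^{3/2}.$$
Next, $|\tau^\ee(r)|^2$ is an $O(d)$-invariant function of $\tau|_{[r-\ee,r]}$. By the Markov property it is independent of $\F_{r-\ee}$. So the integrand of $Q$ has range of dependence $\ee$, and its $L^2$-norm is at most $C\ee$. Hence $\Var\,Q\le C\ell\ee^3$, and
\begin{equation}\label{FG}
\Var(F-G)\le C\ell\ee^3.
\end{equation}

To estimate $\nabla G$, let $f(r)=\kappa(r/\ell)(\tau^\ee(s-r)-v)$. Then $f(\ell)=0$, $\|f(r)\|_2\le C\ell^{1/2}$ and $\|f'(r)\|_2\le C\ee^{-1/2}$. For $Y\in\HH$, an integration by parts in $r$ gives
$$\<\nabla G,Y\>=-f(0)\cdot Y^\ee(s)-\int_0^\ell f'(r)\cdot Y^\ee(s-r)\dd r+\pp_sY^\ell(s)\cdot\int_0^\ell f(r)\dd r.$$
By \eqref{moll},
$$\|\nabla G\|\le C\Big(\ee^{-1/2}|f(0)|+\|f'\|_{L^2(0,\ell)}+\ell^{-3/2}\int_0^\ell|f|\Big),$$
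so $\|\nabla G\|_2^2\le C\ell/\ee$. Combining this with \eqref{FG} and \eqref{dyn}, we obtain
$$\|\Delta F\|_2\le C\big(\ell^{1/2}\ee^{3/2}+(t\ell/\ee)^{1/2}\big)\le C\ell^{1/2}t^{3/8}.$$
Since $t^{1/2}\le\ell^{1/2}t^{3/8}$, the first bound in \eqref{corr} follows from \eqref{red}. Choosing $\ell=t^{1/8}$ in \eqref{corr} gives $\EE\,u_\parallel^2\le Ct^{7/8}$.

\medskip
{\bf (c) Lower bound for $u_\perp$.} Fix $\phi\in C^\infty(\R)$ which vanishes outside $(0,1)$, is positive on $(0,\frac12)$, and satisfies $\phi(1-r)=-\phi(r)$. Fix a unit vector $e\perp o$, and let $A=eo^{T}-oe^{T}$, so that $e\cdot Ax=o\cdot x$. Take
$$a(r)=\phi\Big(\frac{r-s+\ee}{2\ee}\Big)A.$$
Then $\|\beta_a\|_2\le C\ee^{-1/2}$. The field $Y_a$ vanishes before $s-\ee$, and is bounded by $C\ee$ on $[s-\ee,s+\ee]$. After $s+\ee$ it has $L^2$-norm at most $C\ee^{3/2}$ at each point, by \eqref{static} and $\int a=0$. So $\|Y_a\|_2\le C\ee^{3/2}$.

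By Lemma \ref{Libp} and \eqref{static}, $\EE[(e\cdot X(s))\beta_a]=\EE[e\cdot Y_a(s)]\ge c\ee$. Lemma \ref{Ldual} now gives $\|u(s)\|_2\ge c\ee^{3/2}$. Since $\EE\,u_\parallel^2\le Ct^{7/8}$, we get $\EE|u_\perp|^2\ge ct^{3/4}$ for small $t$.

\medskip
{\bf (d) A vector field which stores length.} Let $n=\lceil t^{-1/8}\rceil$ and $\lambda=n\ee$. Then $\lambda$, $n^{-1}$ and $\ee^{1/2}$ are all of order $t^{1/8}$. We use the blocks $[b_k,b_{k+1}]$, where $b_k=s+k\ee$ and $-n\le k<n$. If $s+\lambda>L$, the blocks with $k\ge0$ are omitted everywhere below. Put
$$\phi_k(r)=\phi\Big(\frac{r-b_k}\ee\Big),\qquad p_k=\tau(b_k),\qquad
\zeta_k=\int_0^L\phi_k\tau,\qquad A_k=p_k\zeta_k^T-\zeta_kp_k^T,$$
and define the tangent field $Z_k=\int_0^\cdot\phi_kA_k\tau$. We have $\int\phi_k=0$, also for the step version, so $\|\zeta_k\|_4\le C\ee^{3/2}$.

The field $Z_k$ vanishes before $b_k$, and $\|Z_k(r)\|_2\le C\ee^{5/2}$ on its block. Let $\zeta_k^\perp$ be the component of $\zeta_k$ orthogonal to $p_k$. After the block, $Z_k$ is constant and equal to
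$$A_k\zeta_k=|\zeta_k^\perp|^2p_k-(p_k\cdot\zeta_k)\zeta_k^\perp.$$
Given $\F_{b_k}$, the law of the block is invariant under the orthogonal maps which fix $p_k$. Consequently,
\begin{equation}\label{store}
A_k\zeta_k=\sigma p_k+\chi_k,\qquad \sigma=\EE|\zeta_k^\perp|^2,
\end{equation}
where $\sigma$ does not depend on $k$, and the $\chi_k$ are martingale differences with $\|\chi_k\|_2\le C\ee^3$.

We claim that $\sigma\ge c\ee^3$. By invariance we may compute $\sigma$ on the block $[0,\ee]$, which starts from $o$. Let $\tilde\phi=\phi(\cdot/\ee)$, $\zeta=\int\tilde\phi\tau$ and $a=\tilde\phi A$, with $e$ and $A$ as in (c). By Lemma \ref{Libp} and \eqref{static},
$$c\ee\le\EE\int\tilde\phi^{\,2}\,o\cdot\tau=\EE[(e\cdot\zeta)\beta_a]\le C\sigma^{1/2}\ee^{-1/2}.$$
This proves the claim.

Now define
$$Y=\frac1{n\sigma}\Big(\sum_{k<0}Z_k-\sum_{k\ge0}Z_k\Big).$$
It vanishes before $s-\lambda$. At any point $r$, the completed blocks contribute $O(1)$ to $\|Y(r)\|_2$. The block containing $r$ contributes at most $C\ee^{5/2}/(n\sigma)\le C$. Hence $\|Y(r)\|_2\le C$ for all $r$. Use \eqref{store}, the orthogonality of the $\chi_k$, and $\|p_k-\tau(s)\|_2\le C\lambda^{1/2}$. Since $n^{-1/2}\le C\lambda^{1/2}$, we obtain
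\begin{equation}\label{Ys}
\|Y(s)-\tau(s)\|_2\le C\lambda^{1/2},\qquad
\|Y(r)\|_2\le C\lambda^{1/2}\quad\text{for }s+\lambda\le r\le L.
\end{equation}
Integrating over $r$ gives
\begin{equation}\label{Ynorm}
\|Y\|_2^2\le C\lambda\le Ct^{1/8}.
\end{equation}

It remains to compute the divergence of $Y$. Expand $A_k=\sum_jA_k^jJ_j$ in a fixed basis $(J_j)$ of $\mathfrak{so}(d)$. By Lemma \ref{Libp} and the product rule, the derivative of a smooth functional $\Psi$ along $Z_k$ has expectation $\EE[\Psi\beta^{(k)}]$, where
$$\beta^{(k)}=\sum_j\big(A_k^j\,\beta_{\phi_kJ_j}-\pp_{\phi_kJ_j}A_k^j\big).$$
The rotations $e^{\theta\phi_kJ_j}$ do not move $p_k$, and they move $\zeta_k$ at speed at most $C\ee$. Also $\|\beta_{\phi_kJ_j}\|_4\le C\ee^{-1/2}$. Hence $\|\beta^{(k)}\|_2\le C\ee$.

The variable $\beta^{(k)}$ is $\F_{b_{k+1}}$-measurable. It is orthogonal to every bounded $\F_{b_k}$-measurable $\Psi$, because these rotations leave such a $\Psi$ unchanged. So the $\beta^{(k)}$ are mutually orthogonal. The function $\beta=(n\sigma)^{-1}\big(\sum_{k<0}\beta^{(k)}-\sum_{k\ge0}\beta^{(k)}\big)$ associated with $Y$ therefore satisfies
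\begin{equation}\label{bnorm}
\|\beta\|_2^2\le\frac{Cn\ee^2}{n^2\sigma^2}\le\frac C{n\ee^4}\le Ct^{-7/8}.
\end{equation}

\medskip
{\bf (e) Lower bound for $u_\parallel$.} Let $\eta\in(0,1)$, and take $m=\eta t^{1/8}$ and $\ell=\eta^{-1}t^{1/8}$ in (a). The constants in this step do not depend on $\eta$, provided that $t$ is small depending on $\eta$. The functional $F$ is smooth along every $a\in\A$, so
$$\EE[F\beta]=\EE\big[v\cdot(Y(s)-Y^\ell(s))\big]+\EE\big[\pp_sY^m(s)\cdot(X(s)-X^\ell(s))\big].$$
By \eqref{Ys}, \eqref{Ynorm}, \eqref{moll} and Lemma \ref{Lmoll},
$$|\EE[F\beta]-1|\le C\big(\lambda^{1/2}+m^{1/2}+(\lambda/\ell)^{1/2}+\lambda^{1/2}(\ell/m)^{3/2}\big)\le C\big(\eta^{1/2}+\eta^{-3}t^{1/16}\big).$$
Thus $\EE[F\beta]\ge\frac12$ when $\eta$ is small and then $t$ is small. By \eqref{Ynorm} and \eqref{bnorm}, $\|\beta\|_2+t^{-1/2}\|Y\|_2\le Ct^{-7/16}$. Lemma \ref{Ldual} gives $\|\Delta F\|_2\ge c_1t^{7/16}$, with $c_1$ independent of $\eta$. On the other hand, by \eqref{red} and \eqref{up},
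$$\|u_\parallel-\Delta F\|_2\le C\big(\eta^{1/2}+\eta^{-3}t^{1/16}\big)t^{7/16}.$$
Choosing first $\eta$ and then $t_0$ small, we get $\|u_\parallel\|_2\ge\frac12c_1t^{7/16}$. \hfill$\square$

\section{Stochastic filament equation}

\subsection{Weak form of the equation}

Pair \eqref{spde} formally with the virtual displacement $Y_a(X)$. The tension does no work, because $\tau\cdot a\tau=0$. The bending force contributes
$$-\frac12\int_0^L\pp_s(a\tau)\cdot\pp_s\tau\,\dd s=-\frac12\beta_a.$$
There are no boundary terms, since one end is clamped and the other is free. We arrive at
\begin{equation}\label{weak}
\int_0^t\<Y_a(X_r),\circ\,\dd X_r\>=-\frac12\int_0^t\beta_a(X_r)\dd r+\int_0^t\<Y_a(X_r),\dd W_r\>,\qquad a\in\A.
\end{equation}
There is no It\^o--Stratonovich correction in the last term. It would be half the trace of $Y_a$, and this vanishes in any basis of scalar functions times coordinate vectors, because $a$ is skew-symmetric. The left-hand side is understood in the sense of Lyons and Zheng \cite{LZ88}, as follows.

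\begin{Def}\label{Dsol}
Let $(X_t)_{t\le T}$ be a continuous, stationary and reversible process in $\bE$ with marginal $\mu$. Let $W$ and $\widehat W$ be cylindrical Wiener processes, for filtrations to which $X$ and $X_{T-\cdot}$ respectively are adapted. For $V\in L^2(\mu;\HH)$, put
$$I_t(V)=\int_0^t\<V(X_r),\dd W_r\>,\qquad
\widehat I_t(V)=\int_{T-t}^T\<V(X_{T-r}),\dd\widehat W_r\>,$$
and $\int_0^t\<V,\circ\,\dd X\>=\frac12(I_t(V)-\widehat I_t(V))$. We call $X$ a \emph{reversible solution} of \eqref{spde} if $\int_0^t\<h,\circ\,\dd X\>=\<h,X_t-X_0\>$ for all $h\in\HH$, and \eqref{weak} holds.
\end{Def}

\begin{thm}\label{Teq}
The diffusion of Theorem \ref{Tproc} is a reversible solution of \eqref{spde}, with $\widehat W=W\circ R_T$.
\end{thm}

\begin{Remark}
(i) For this diffusion and $V=fh$ with $f\in C^1(\HH)$, the integral $\int\<V,\circ\,\dd X\>$ is the limit in probability of symmetric Riemann sums \cite{LZ88,Nak85}. The general integral is the extension by continuity in $V$.

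(ii) Every reversible solution satisfies \eqref{dyn} for affine functions. By the proof of Theorem \ref{Tproc}, it therefore obeys $|\pp_sX_t|=1$ at all times.
\end{Remark}

\noindent{\bf Proof of Theorem \ref{Teq}.}
The first condition is \eqref{LZ}. Let $V=Y_a$ and $I_t=I_t(V)$, so that $\widehat I_t(V)=I_t\circ R_t$. Equation \eqref{weak} says that the additive functional
$$\Gamma_t=I_t+I_t\circ R_t-\int_0^t\beta_a(X_r)\dd r$$
vanishes. Identities of this kind are due to Nakao \cite{Nak85} and Fitzsimmons \cite{Fit95}. We include a short argument.

Let $\Phi,\Psi\in C^1(\HH)$. The martingale $r\mapsto P_{t-r}\Psi(X_r)$ is the stochastic integral of $\nabla P_{t-r}\Psi$. Computing its bracket with $I$ and using the symmetry of $P_r$, we get
$$\EE\big[\Phi(X_0)\Psi(X_t)I_t\big]=\int_0^t\mu\big(P_r\Phi\,\<V,\nabla P_{t-r}\Psi\>\big)\dd r.$$
By reversibility,
$$\EE\big[\Phi(X_0)\Psi(X_t)\,I_t\circ R_t\big]=\int_0^t\mu\big(P_{t-r}\Psi\,\<V,\nabla P_r\Phi\>\big)\dd r.$$
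The product $P_r\Phi\,P_{t-r}\Psi$ lies in $\D(\E)$, and Lemma \ref{Libp} extends to $\D(\E)$ by density. So the sum of the two expressions is
$$\int_0^t\mu\big(\beta_a\,P_r\Phi\,P_{t-r}\Psi\big)\dd r=\EE\Big[\Phi(X_0)\Psi(X_t)\int_0^t\beta_a(X_r)\dd r\Big].$$
Hence $\EE[\Gamma_t\,|\,X_0,X_t]=0$. By additivity and the Markov property, $\Gamma_t$ also has conditional expectation zero given the values of $X$ on any partition of $[0,t]$. Refining the partition gives $\Gamma_t=0$. \hfill$\square$

\subsection{Derivation from chains of rods}

\begin{thm}\label{Tlim}
As $N\to\infty$, the laws of the stationary rod dynamics are tight in $C([0,T];\bE)$. Every limit point is the law of a reversible solution of \eqref{spde}.
\end{thm}

\begin{proof}
Let $W^N(h)$ be the martingale part of $\<h,X_t\>$, with bracket $\int_0^t\|\Pi h\|^2\dd r$, and let $\widehat W^N=W^N\circ R_T$. Since $Y_a$ is tangent, the proof of Theorem \ref{Teq} applies when $N<\infty$. It gives both identities of Definition \ref{Dsol}, with $W^N$, $\widehat W^N$ and \eqref{betaN}.

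By the invariance principle for random walks on the sphere, $\mu_N\to\mu$ weakly. Tightness of $X$ follows from \eqref{dyn} and the compactness of $\bE$. The martingales $W^N(h_k)$ and $\widehat W^N(h_k)$, for an orthonormal basis $(h_k)$, are tight as well. Pass to a subsequence along which all these processes converge jointly in law. The limit $X$ is stationary and reversible with marginal $\mu$. We now take the limit of each term.

{\bf (a) The noise.} Let $h\in\HH$ and $\eta>0$. By \eqref{total} there is a finite sum $V=\sum_jG_jY_{a_j}$ with $\mu(\|h-V\|^2)<\eta$. The step version of $V$ is tangent to the space of chains, and it differs from $V$ by $O(\delta)$ uniformly on $\bE$. Hence
$$\limsup_N\mu_N\big(\|h-\Pi h\|^2\big)\le\lim_N\mu_N\big(\|h-V\|^2\big)<\eta.$$
So the brackets of $W^N(h)$ and $\widehat W^N(h)$ converge to $t\|h\|^2$ in $L^1$. Their moments are uniformly bounded. The limits are therefore cylindrical Wiener processes for the forward and backward filtrations.

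{\bf (b) The stochastic integrals.} On the compact set $\bE$, the field $Y_a$ is the uniform limit of the finite sums $\sum_k\<Y_a,h_k\>h_k$, whose coefficients are linear. By \eqref{dyn}, the integrals of these sums are approximated in $L^2$ by Riemann sums, uniformly in $N$. So $I_t(Y_a)$ and $\widehat I_t(Y_a)$ converge jointly with the other processes.

{\bf (c) The bending term.} For $\ee\ge\delta$, the function
$$\beta_a^\ee(X)=-\int_0^L\pp_s(a'\tau^\ee)\cdot\tau\,\dd s$$
is continuous on $\bE$. Integration by parts gives
$$\beta_a^\ee=\int a'\tau^\ee\cdot\dd\tau-a'(L)\tau^\ee(L)\cdot\tau(L).$$
The boundary term is $O(\ee^{1/2})$ in $L^2$, because $a'(L)$ is skew-symmetric. The integrand $a'\tau^\ee$ is predictable, since the average is one-sided. It differs from the integrand in \eqref{Ya} or \eqref{betaN} by $O(\ee^{1/2})$ in $L^2$. Splitting $\tau$ into its martingale part and its bounded drift, we get $\|\beta_a-\beta_a^\ee\|_2\le C_a\ee^{1/2}$, uniformly in $N\le\infty$. By stationarity, $\int_0^t\beta_a(X_r)\dd r$ converges jointly with the other terms.

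Both identities of Definition \ref{Dsol} thus hold in the limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH78} S. Albeverio, R. H\o egh-Krohn, \emph{The energy representation of Sobolev--Lie groups}, Compositio Math. 36 (1978), 37--51.

\bibitem{BGHZ} Y. Bruned, F. Gabriel, M. Hairer, L. Zambotti, \emph{Geometric stochastic heat equations}, J. Amer. Math. Soc. 35 (2022), 1--80.

\bibitem{CHL} M. Capitaine, E. P. Hsu, M. Ledoux, \emph{Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces}, Electron. Comm. Probab. 2 (1997), 71--81.

\bibitem{CWZZ} X. Chen, B. Wu, R. Zhu, X. Zhu, \emph{Stochastic heat equations for infinite strings with values in a manifold}, arXiv:1812.01942.

\bibitem{Dri92} B. K. Driver, \emph{A Cameron--Martin type quasi-invariance theorem for Brownian motion on a compact Riemannian manifold}, J. Funct. Anal. 110 (1992), 272--376.

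\bibitem{EJAM99} R. Everaers, F. J\"ulicher, A. Ajdari, A. C. Maggs, \emph{Dynamic fluctuations of semiflexible filaments}, Phys. Rev. Lett. 82 (1999), 3717--3720.

\bibitem{FM93} E. Farge, A. C. Maggs, \emph{Dynamic scattering from semiflexible polymers}, Macromolecules 26 (1993), 5041--5044.

\bibitem{Fit95} P. J. Fitzsimmons, \emph{Even and odd continuous additive functionals}, in Dirichlet Forms and Stochastic Processes (Beijing, 1993), de Gruyter, 1995, 139--154.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, second edition, de Gruyter, 2011.

\bibitem{GOS26} B. Gess, F. Otto, M. Sauerbrey, \emph{Dirichlet form approach to stochastic thin-film equations}, arXiv:2610.42086.

\bibitem{GL95} R. E. Goldstein, S. A. Langer, \emph{Nonlinear dynamics of stiff polymers}, Phys. Rev. Lett. 75 (1995), 1094--1097.

\bibitem{GW06} M. Gourcy, L. Wu, \emph{Logarithmic Sobolev inequalities of diffusions for the $L^2$ metric}, Potential Anal. 25 (2006), 77--102.

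\bibitem{Gra97} R. Granek, \emph{From semi-flexible polymers to membranes: anomalous diffusion and reptation}, J. Phys. II France 7 (1997), 1761--1788.

\bibitem{HFK07} O. Hallatschek, E. Frey, K. Kroy, \emph{Tension dynamics in semiflexible polymers I, II}, Phys. Rev. E 75 (2007), 031905 and 031906.

\bibitem{Koi96} N. Koiso, \emph{On the motion of a curve towards elastica}, S\'emin. Congr. 1, Soc. Math. France, 1996, 403--436.

\bibitem{KP49} O. Kratky, G. Porod, \emph{R\"ontgenuntersuchung gel\"oster Fadenmolek\"ule}, Recl. Trav. Chim. Pays-Bas 68 (1949), 1106--1122.

\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer, H.-T. Yau, \emph{Superdiffusivity of asymmetric exclusion process in dimensions one and two}, Comm. Math. Phys. 244 (2004), 455--481.

\bibitem{LMSVW17} F. Lindner, N. Marheineke, H. Stroot, A. Vibe, R. Wegener, \emph{Stochastic fiber dynamics in a spatially semi-discrete setting}, Stoch. Dyn. 17 (2017), 1750016.

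\bibitem{LZ88} T. J. Lyons, W. A. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988), 249--271.

\bibitem{MSD23} O. Maxian, B. Sprinkle, A. Donev, \emph{Bending fluctuations in semiflexible, inextensible, slender filaments in Stokes flow: toward a spectral discretization}, J. Chem. Phys. 158 (2023), 154114.

\bibitem{MO23} Y. Mori, L. Ohm, \emph{Well-posedness and applications of classical elastohydrodynamics for a swimming filament}, Nonlinearity 36 (2023), 1799--1839.

\bibitem{Nak85} S. Nakao, \emph{Stochastic calculus for continuous additive functionals of zero energy}, Z. Wahrsch. Verw. Gebiete 68 (1985), 557--578.

\bibitem{RWZZ} M. R\"ockner, B. Wu, R. Zhu, X. Zhu, \emph{Stochastic heat equations with values in a manifold via Dirichlet forms}, SIAM J. Math. Anal. 52 (2020), 2237--2274; arXiv:1711.09570.

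\end{thebibliography}
\end{document}
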